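# Prevention-Induced Persistence on a 2-layer Network Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jo, Moon and Baek observed in simulations that prevention spreading on a second network layer can help a highly infectious disease survive. We prove this for their stochastic model on fixed sparse networks, with no mean-field approximation. On a small-world network of $N$ nodes, the disease burns out in one wave with probability $\exp\{-N[Aq_h+B(1-q_b)^{\tau_I}]\}+o(1)$. Here $q_h$ and $q_b$ are the prevention and infection probabilities, $\tau_I$ is the infection period, and $A,B>0$ are given by local statistics of the networks. For a scale-free information layer of large but fixed mean degree, arbitrarily weak prevention raises the lifetime at $q_b=1$ from $O(\log N)$ to at least $e^{cN}$.

---

During the COVID-19 pandemic, news of infections and the virus itself travelled along different networks, and the precautions prompted by the news were temporary. An early model of this situation is due to Jo, Moon and Baek [1]. They placed the fixed-period $SIRS$ epidemic of Ref. [2] on a small-world body layer (BL), and let infected nodes immunize their neighbors on a scale-free head layer (HL). In their simulations a very infectious disease eradicated itself, but survived when prevention was switched on. They explained this by a heuristic comparison of two time scales. Their analytic threshold concerns only the other eradication region, at low infectivity.

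The coupling of awareness and disease has since been studied widely [3,4], and further paradoxes have been derived within mean-field approximations [5]. Non-monotone outbreak sizes are known on particular finite networks [6]. Burn-out at high infectivity has been examined by simulation and approximate theory [7,8]. On the rigorous side, the Markovian $SIRS$ process survives exponentially long on dense expanders [9]. It also does so on sparse random graphs with large rates or heavy-tailed degrees [10], and stretched-exponential bounds hold on power-law networks, also with isolation [11,12]. These theorems show survival in spite of immunity. To our knowledge, none shows long survival caused by prevention or locates the boundary of the burn-out region. Here we do both.

Several ingredients are borrowed. Re-entry after a one-way block is classical in excitable media [13]. That activity winding around a cycle persists is known for the deterministic Greenberg–Hastings model [14,15], where small periodic structures act as pacemakers [16]. Expanding subgraphs serve as reservoirs of infection in Refs. [10,17], and we extract one by the pruning idea of Ref. [18]. The new difficulty is that prevention destroys pacemakers as well as creating them, and no monotone comparison is available.

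Let us define the dynamics. Write $a=\tau_I$ for the infection period and $b=\tau_R=\tau_P$ for the recovery and prevention periods. We assume $1\le a\le b$, which includes the values $a=4$, $b=9$ of Ref. [1]. Put
$$P=a+b+1,\qquad q=q_h,\qquad \epsilon=1-q_b .$$
A node *fires* at time $t$ if it enters the $I$-state then. It is infectious at times $t,\dots,t+a-1$, refractory for the next $b$ steps, and susceptible at $t+P-1$. Its firings are therefore at least $P$ apart. A susceptible node with $k_b$ infectious BL neighbors and $k_h$ infectious HL neighbors evolves by
$$\Pr(S\to R)=1-(1-q)^{k_h},\qquad \Pr(S\to I)=(1-q)^{k_h}(1-\epsilon^{k_b}).\tag{1}$$
A node warned in this way at time $t$ is immune at times $t+1,\dots,t+b$. Initially each node independently is a *seed*, firing at time $0$, with probability $\rho\in(0,1)$, and is otherwise susceptible. The lifetime $T$ is the first time with no infectious node.

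The BL is a Watts–Strogatz network [19] with $k_0=2\kappa\ge4$ and $0<p<1$. Each node $i\in\mathbb Z_N$ owns $\kappa$ links. Independently, link $j$ goes to $i+j$ with probability $1-p$, and is otherwise a *shortcut* to a uniform node. Loops and repetitions are ignored in the dynamics. Neighbors, paths and distances refer to the BL unless stated otherwise.

The HL is an independent graph, placed on the nodes by a uniform random bijection. We assume that its mean degree tends to $h\in(0,\infty)$ and that its degrees are uniformly integrable. The latter means that nodes of degree above $D$ carry a vanishing share of the links as $N\to\infty$ and then $D\to\infty$. The Barabási–Albert network [20] with $m$ links per new node qualifies with $h=2m$, because its degree distribution converges to $2m(m+1)/[k(k+1)(k+2)]$, $k\ge m$ [21], which has mean $2m$. We call the HL *$\delta$-mixing* if any two sets of at least $\delta N$ nodes are joined by an HL link.

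Only $q,\epsilon\in[0,\frac12]$ may depend on $N$. "Whp" means with probability tending to one, over the networks and the dynamics. Constants $c,C>0$ may change from line to line. Our results are the following three.

**(I) The burn-out law.** *There are constants $A,B>0$, given in Eq. (7), such that uniformly in $q$ and $\epsilon$,*
$$\Pr(\text{no node fires twice})=\exp[-N(Aq+B\epsilon^{a})]+o(1).\tag{2}$$
*If no node fires twice, then $T=O(\log N)$ in probability. If some node does, then outside an event of probability $o(1)$,*
$$T\ge\frac1{(q+\epsilon)\log^6N}.\tag{3}$$

**(II) Exponential survival.** *There is $\delta>0$, depending only on $a,b,\kappa,p$, with the following property. Put $\lambda=\max(q,\epsilon)$ if the HL is whp $\delta$-mixing, and $\lambda=\epsilon$ otherwise. There are $c,C>0$ such that, if $(q+\epsilon)\log^6(1/\lambda)\le c$ and $N\lambda^C\to\infty$, then whp*
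$$T\ge\exp(N\lambda^C).\tag{4}$$

**(III) The adverse effect of prevention.** *Let $q_b=1$ and let the HL be a Barabási–Albert network. Without prevention, $T=O(\log N)$ whp. With prevention, the following hold whp.*

- *For every $m$, if $q=N^{-\beta}$ with $0<\beta<1$, then $T\ge N^\beta/\log^6N$.*
- *For $m\ge m_*(a,b,\kappa,p)$, every sufficiently small fixed $q>0$ gives $T\ge e^{c(q)N}$ with $c(q)>0$.*
- *The same exponential bound holds for every $m$ if $a\ge2$ and the BL links are added to the HL, so that the infected also warn their physical contacts, as in Ref. [4].*

Thus the boundary of the burn-out region is $Aq_h+B(1-q_b)^{\tau_I}\sim1/N$. Equation (7) will show that the HL enters this boundary only through its mean degree.

For the derivation it is useful to express the randomness by marks. At each time, put a *failure* on each directed BL link with probability $\epsilon$, and a *warning* on each directed HL link with probability $q$, all independently. A susceptible node is immunized if a link with a warning reaches it from an infectious node. Otherwise it fires if a link without a failure does so. This reproduces Eq. (1). A node is *quiet* at a given time if no link into it is marked.

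The *phase* of a node is $0,\dots,P-2$ during its infection cycle and $P-1$ when it is susceptible. It is undefined during prevention. A node *advances* at a step if its phase increases by one modulo $P$. We say that $u$ *leads* its neighbor $v$ if the phase of $u$ minus that of $v$ lies in $\{1,\dots,a\}$ modulo $P$. Since $2a<P$, two nodes cannot lead each other. We use three deterministic facts, which hold whatever happens elsewhere in the network.

**(D1)** *A quiet node that is led by a neighbor advances.*

Only phase $P-1$ needs checking, and then the leader is infectious.

Call a cycle *running* if each of its nodes is led by its predecessor. Such a cycle contains an infectious node, and by (D1) it keeps running while it is quiet.

**(D2)** *If $u$ fires $n$ times in an interval throughout which its neighbor $v$ is quiet, then $v$ fires at least $n-2$ times in it.*

For all but two firings $s$ of $u$, the window $[s-b,s+a]$ lies in the interval, and these windows are disjoint. If $v$ is susceptible at $s+a-1$, it fires at $s+a$. If not, it has already fired within the window, since it received no warning there.

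**(D3)** *Let $v_0,\dots,v_n=v_0$ be a closed walk, and let $v_i$ fire at $t_i$, where $t_{i+1}\le t_i+a$ and $t_n>t_0$. Suppose that no $v_i$ is immunized after $t_i$, and that $v_i\to v_{i+1}$ never fails in later infectious periods of $v_i$. Then the disease never dies.*

Suppose $v_i$ has a next firing $t_i'\ge t_i+P$. Then $v_{i+1}$ recovers at $t_{i+1}+P-1\le t_i'+a-1$, so it has a next firing $t'_{i+1}\le t'_i+a$. The node $v_0$ has a next firing $t_0'\le t_n$. Hence all the $t_i'$ exist, and $t_n'>t_0'$. They satisfy the same hypotheses, so we can iterate.

We next collect five properties of the networks, each valid whp. Write $\partial X$ for the set of outside neighbors of $X$.

**(G1)** *Every nonempty set $Y$ meets at most $C|Y|\log(eN/|Y|)$ BL links, counted with repetitions.*

Apart from at most $2\kappa|Y|$ links, these are shortcuts landing in $Y$. Their number exceeds $t$ with probability at most $e^{2\kappa|Y|-t}$. A union bound over the at most $(eN/s)^s$ sets of each size $s$ proves the claim.

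Iterating (G1) shows that, for fixed $r$, the $r$-neighborhood of a set has small density whenever the set has sufficiently small density.

**(G2)** *For a small constant $c$, put $\varphi(s)=cs/\log^2(eN/s)$. Then $|\partial X|\ge\varphi(|X|)$ whenever $\log N\le|X|\le3N/4$.*

Fix $s\le N/2$, and put $f_1=s/N$, $f_0=1-f_1$ and $\zeta=pf_1/4$. Let $X$ have size $s$ and indicator $\chi$, and let $e(X)$ count the links between $X$ and its complement. Keeping only links 1 and 2 of each node gives
$$\mathbb E\,\zeta^{e(X)}\le\prod_iM(\chi_i,\chi_{i+1})\;\prod_i\bigl[1-p(1-\zeta)(1-f_{\chi_i})\bigr],$$
where
$$M(\chi,\chi')=(1-p)\zeta^{|\chi-\chi'|}+p\,[f_\chi+\zeta(1-f_\chi)].$$
The second product is at most $e^{-2p(1-\zeta)f_0s}\le e^{-ps/2}$. The columns of $M$ sum to $1+\zeta$, so the first product, summed over $X$, is at most $\operatorname{tr}M^N\le2e^{ps/4}$. By Markov's inequality, except with probability $2e^{-ps/8}$, all sets of size $s$ satisfy
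$$e(X)\ge\frac{ps}{8\log(4N/ps)}.$$
Sum the error over $s\ge\log N$, and pass to complements for $N/2<s\le3N/4$. Every link counted by $e(X)$ meets $\partial X$, so (G1) gives (G2).

Expansion yields short paths. Suppose a subgraph satisfies $|\partial X|\ge\varphi(|X|)/2$ for $s\le|X|\le N/2$, and delete at most $\varphi(s)/4$ of its nodes. Balls around any $s$ remaining nodes then grow by a factor of at least $1+c/\log^2(eN/s)$ per step, until they exceed $N/2$. Hence any two sets of at least $s$ remaining nodes are joined by a remaining path of length at most
$$C\log^3(eN/s).\tag{5}$$

**(G3)** *For each $\eta\in(0,\frac14)$ there are a constant $D$ and a set $W$ of at least $(1-\eta)N$ nodes with the following properties. Nodes of $W$ have degree at most $D$ in each layer. Every $X\subset W$ with $|X|\le N/2$ satisfies $|\partial X\cap W|\ge\varphi(|X|)/2$.*

Let $F$ be the set of nodes with a degree above $D$. Take a largest set $U$ disjoint from $F$ with $|U|\le3N/4$ and $|\partial U\setminus F|\le\varphi(|U|)/2$, allowing $U=\emptyset$. By (G2), either $|U|<\log N$ or $\varphi(|U|)\le2|F|$. Thus $|F\cup U|\le\eta N$ for large $D$. Let $W$ be the complement of $F\cup U$. Since $\varphi(s)/s$ increases, $\varphi$ is superadditive. A set $X$ violating the claim could therefore be added to $U$, contradicting maximality.

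**(G4)** *For all but $o(N)$ nodes $v$, each neighbor of $v$ starts a self-avoiding path of $n=\lceil\log^4N\rceil$ nodes that avoids $v$.*

Fix $v$ and reveal its links, which whp include no repetition. From a neighbor, repeatedly follow link 1, using link 2 whenever link 1 leads to $v$. Lattice steps move clockwise by at most 2. Whp every shortcut used lands at lattice distance more than $2n$ from the start and from all earlier landing points, and then no node is repeated. Markov's inequality finishes the proof.

Call a cycle of length $P$ a *ring* if it has an outside neighbor and meets no other cycle of length at most $20P$. Rings are disjoint and have no chords.

**(G5)** *There are at least $4\gamma N$ rings, where $\gamma=\gamma(P,\kappa,p)>0$.*

On $P$ consecutive lattice nodes, keep the cycle $1,3,5,\dots,6,4,2$ and rewire every other lattice link touching these nodes. This has a fixed positive probability, independently for well-separated blocks. Any other cycle meeting the block uses a shortcut. A cycle of bounded length with $j\ge1$ shortcuts has $O(N^j)$ placements, each of probability $O(N^{-j})$. So only $O(1)$ blocks are lost in expectation.

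Put $K=5P$. Call a ring *good* if its $(K+2)$-neighborhood lies in $W$ and contains no HL link. A given set of bounded size contains an HL link with probability $O(1/N)$. Together with (G1), this shows that for small $\eta$ all but an arbitrarily small fraction of the rings are good. In particular, we may assume that at least $3\gamma N$ are good.

We can now see how prevention creates pacemakers during the first wave. For each ring choose an outside neighbor $y$, and label the ring $v_0,\dots,v_{P-1}$ with $v_0$ adjacent to $y$. By uniform integrability, a positive fraction of all nodes have an HL neighbor of bounded HL degree. By the random placement, so do the nodes $v_{P-1}$ of a positive fraction of the rings, and most of these rings are good if $\eta$ is small. Call that HL neighbor $z$.

Such a good ring is *primed* if $z$ is a seed and $y$ is the only seed within distance $P+1$ of the ring. These events have probability bounded below, and each depends on boundedly many others. By Chebyshev's inequality, whp at least $cN$ rings are primed.

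Suppose that up to time $P$ the only marks on links into a primed ring are one of the following:

- a warning on $z\to v_{P-1}$ at time $0$;
- failures on $v_0\to v_{P-1}$ at times $1,\dots,a$.

Then $v_0$ fires at time $1$ but cannot infect $v_{P-1}$. The infection goes around the other way, and $v_i$ fires at time $i+1$. This includes $v_{P-1}$, which is susceptible by time $b+1\le P-1$. No other route interferes, because other seeds are too far away and no other short cycle meets the ring. The ring is running at time $P$, and $v_0$ fires again at $P+1$.

These mark events are independent for different rings and have probability at least $c(q+\epsilon^a)$. Hence, if $N(q+\epsilon^a)\to\infty$, whp some node fires twice and
$$\#\{\text{good rings running at time }P\}\ge cN(q+\epsilon^a).\tag{6}$$

Let us now derive (I). By passing to subsequences, we may assume that $Nq\to y_h$ and $N\epsilon^a\to y_b$ in $[0,\infty]$. If either limit is infinite, the preceding paragraph proves Eq. (2). Equation (3) follows too, since a given running good ring stays quiet for $t$ more steps with probability at least $1-PD(q+\epsilon)t$. Assume from now on that both limits are finite.

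For this part, index the marks on a link by the successive infectious steps of its sender, rather than by time. This does not change the law of the process. The first $a$ indices form the *first round*. An *exception* is either a first-round warning or a *dead link*, that is, a directed BL link failing throughout its first round. The receiving node is the *site* of the exception.

Consider the earliest reinfection, say of $u$ by $w$. Only first-round marks have been used so far. The first firing times satisfy $t_w+a-1\ge t_u+P-1$, so
$$t_w\ge t_u+b+1>t_u+a.$$
Thus $u$ failed to infect $w$. Either $u\to w$ is dead, or $w$ was immunized before it first fired. In both cases *$w$ is a site*.

This identifies when a single exception, with no other marks, causes a reinfection. Let $d(u)$ be the distance from $u$ to the seeds, and $d_v(u)$ the same distance with $v$ removed. Without marks, $u$ fires exactly once, at time $d(u)$. As long as $v$ has not fired, its neighbors follow the schedule $d_v$.

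- Suppose $v$ is warned at time $t<d(v)$. Let $s$ be the first time $s\ge t+b+1$ with $d_v(w)\le s<d_v(w)+a$ for some neighbor $w$. Then $v$ fires at $s+1$, or never if there is no such $s$. Its earliest neighbor fired at $d(v)-1$. So a reinfection occurs exactly when $s$ exists and $s\ge d(v)+b-1$. We then call $(v,t)$ *pivotal*.
- Suppose $u\to v$ is dead and $v$ is not a seed. A reinfection occurs exactly when the minimum of $d_v(w)$ over the other neighbors $w$ of $v$ is finite and at least $d_v(u)+b$. We then call the link *pivotal*. At most one link into $v$ can be pivotal.

Let $\sigma_t$ be the limiting fraction of nodes $z$ with $d(z)\le t<d(z)+a$. Let $\pi_t$ be the limiting fraction of nodes $v$ with $(v,t)$ pivotal. The constants in (I) are
$$A=h\sum_{t\ge0}\sigma_t\pi_t,\qquad B=\lim_{N\to\infty}\frac{\#\{\text{pivotal links}\}}{N}.\tag{7}$$

These limits exist in probability. For every radius, the empirical distribution of rooted neighborhoods in the BL converges in probability to a deterministic law [22], and by Chebyshev's inequality this remains true with independent seeds. Moreover, the first $r$ nodes of each path in (G4) contain a seed with probability $1-(1-\rho)^r$. So, apart from a fraction of nodes $v$ that vanishes as $r\to\infty$, all neighbors have $d_v<r$, and the definitions involve only a bounded neighborhood. In a primed ring both $(v_{P-1},0)$ and $v_0\to v_{P-1}$ are pivotal. Since $\sigma_0=\rho$, we get $A,B>0$.

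The number of first-round warnings converges to a Poisson variable of mean $ahy_h$. The maximal HL degree is $o(N)$, so whp these warnings lie on disjoint links. Their senders and receivers are then asymptotically independent uniform nodes, independent of the BL and the seeds. A warning from $z$ acts at time $d(z)+i$, with $i$ uniform in $\{0,\dots,a-1\}$. It is therefore pivotal with limiting probability $a^{-1}\sum_t\sigma_t\pi_t$. Independently, each pivotal link is dead with probability $\epsilon^a$. The number of pivotal exceptions is thus asymptotically Poisson with mean $Ay_h+By_b$.

It remains to show that different marks do not interact. Fix $r$. The following hold outside an event whose probability vanishes as $N\to\infty$ and then $r\to\infty$.

- There are at most $r$ exceptions.
- Each site $v$ satisfies (G4) with paths avoiding all sites, and all its neighbors have $d_v<r$.
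- The balls of radius $r+2P$ around the sites and around the senders of first-round warnings are disjoint.
- No link into these balls carries any other mark among its first $r+2P$ indices.

The second and third statements hold because the positions are asymptotically independent, and either uniform or degree-biased. By (G1), the bias does not make rare sets likely. The fourth holds because the number of links involved is bounded in probability while $q+\epsilon\to0$.

Inside these balls influence travels at most one link per step. So up to time $r+2a$, each site and its neighbors evolve as if its exception were the only one. A pivotal exception therefore causes a reinfection. Conversely, the earliest reinfection is caused by a site $w$, which was itself infected by a neighbor that first fired before time $r$. It thus occurs by time $r+2a$, and the exception at $w$ is pivotal. This proves Eq. (2).

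Suppose there is no reinfection, and put $n=\lceil(r+2)\rho^{-1}\log N\rceil$. If a node fires after time $2a(r+1)(n+1)$, its chain of infectors contains $n$ consecutive non-sites, all firing after time $an$. Start a breadth-first search from one of them, with the sites deleted. The first $n$ nodes found contain no seed, since otherwise the starting node would have fired by time $an$. A union bound over the starting node and the deleted set bounds the probability of this by $(N+1)^{r+1}(1-\rho)^n\to0$. Hence $T=O(\log N)$ in probability. When $q=\epsilon=0$ we can take $r=0$ here, and the bound holds whp.

Suppose instead that the earliest reinfection is of $u$ by $w$, and let $w'\ne u$ be the node that infected $w$. By (G4) and Eq. (5), a path of length $O(\log^4N)$ joins $u$ to $w'$ and avoids all sites. Close it through $w$ back to $u$. Assign to each node its first firing time, and to the final $u$ its second.

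Now erase the marks after the first round on the links of this walk and on the HL links into it. Then (D3) applies. Indeed, the nodes of the path are never immunized and no link into them is dead, while the single exception at $w$ is already spent. So the modified process never dies.

The paths can be fixed in advance, for each pair of neighbors of each site, from the BL and the positions of the exceptions. The rest of the HL is still uniformly placed, so whp at most $\log^5N$ links are affected by the erasure. Up to time $t$, only the first $t$ indices of each link are used. The original and modified processes therefore agree until time $t$, except with probability at most $t(q+\epsilon)\log^5N+o(1)$. This proves Eq. (3) and completes (I).

Each pacemaker may be destroyed after a time of order $1/(q+\epsilon)$, so (II) requires that they be replaced. We show that a small density of running rings drives nearly the whole network at period $P$, and that a network driven in this way creates new running rings.

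Call $z_0$ an *$n$-clock* at time $t$ if there is a chain $z_0,\dots,z_n$ in $W$ in which each $z_{i+1}$ leads $z_i$. If the chain stays quiet, induction with (D1) shows that $z_0$ advances at each of the next $n$ steps. Its infectious times are then known in advance. Call a configuration *entrained* if all but $\gamma N$ nodes are $(K+P)$-clocks.

Using (G1), choose $\delta$ so small that both of the following hold:

- a set of fewer than $\delta N$ nodes has a $P$-neighborhood of fewer than $N/2$ nodes;
- a set of at most $K\delta N$ nodes has a 1-neighborhood of at most $\gamma N$ nodes.

This choice involves only $P$ and the BL. We condition on networks with the properties above, and index marks by time again.

**(E1)** *Let $\xi=\lambda^{C_1}$ with $C_1$ a large constant. From any entrained configuration, at least $\xi N$ good rings are running $K$ steps later, except with probability $e^{-\xi N/4}$.*

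Reset the time to $0$. We first find a way to *block* a node at a given time, so that it cannot fire at the next step. If $\lambda=\epsilon$, we put failures on all BL links into it. Otherwise we put warnings on all HL links into it, and must supply an infectious HL neighbor.

For the latter purpose, let $X_t$, for $0\le t<K$, be the set of $K$-clocks due to be infectious at time $t$. Along the first $P$ links of a chain, the phase increases in steps between $1$ and $a$, so it visits every window of $a$ consecutive residues. Every $(K+P)$-clock is therefore within distance $P$ of $X_t$, and so $|X_t|\ge\delta N$. By mixing, fewer than $\delta N$ nodes lack an HL neighbor in $X_t$. Discard the at most $\gamma N$ rings that contain or neighbor such a node for some $t$.

In either case, also discard the rings containing no $(K+P)$-clock. At least $\gamma N$ good rings remain. For each of them we prescribe marks during $[0,K)$ that make it run at time $K$. If it is already running, we simply keep it quiet.

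Otherwise follow a chain from one of its nodes. The chain cannot backtrack, and it cannot go around the ring, which is not running. So within $P$ steps it exits, from a node $v_0$ to an outside node $y$, which is a $K$-clock. Label the ring $v_0,\dots,v_{P-1}$, and let $Q$ consist of the ring and its neighbors other than $y$. The $K$-step chain of $y$ avoids $Q$, because it cannot reuse the link to $v_0$, and any other return would create a forbidden cycle.

If we block by warnings, choose an HL neighbor in $X_t$ for each node of $Q$ and each $t$. Since the ring is good, the chains of these clocks also avoid $Q$. Keep these chains and that of $y$ quiet. Keep the nodes of $Q$ quiet as well, except for the following blocks:

- the nodes of $Q$ outside the ring, during $[0,K)$;
- $v_1,\dots,v_{P-1}$, during $[0,P)$;
- $v_0$, during $[0,2P)$;
- $v_{P-1}$ again, during $[s,s+b]$, where $s$ is the first time $s\ge2P$ at which $v_0$ is susceptible and $y$ is infectious.

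Under this prescription the trajectories of $v_0$ and $y$ up to time $s$ are determined by the initial configuration. So $s$ is not random. Also $s<4P$, since $v_0$ is susceptible by $2P+b$ and $y$ has period $P$.

No node of $Q$ is infectious from time $a$ through time $s$. Hence the whole ring is susceptible at time $s$. As in the first wave, $v_i$ then fires at $s+1+i$. The ring is running at time $s+P<K$ and stays so until time $K$.

Each prescription concerns boundedly many links and times, so it has probability at least $\lambda^{C}$. Its nodes lie within bounded distance of the ring in the two-layer graph induced on $W$, which has bounded degree. We can therefore select $cN$ rings whose prescriptions involve disjoint sets of nodes, and these succeed independently. Choose $C_1$ so that $2\xi\le c\lambda^C$. Chernoff's bound gives (E1).

**(E2)** *There is a constant $\alpha>0$ for which the following holds under the hypotheses of (II). From any configuration with at least $\xi N$ running good rings, the process reaches an entrained configuration, except with probability $\xi^{-2}e^{-2\alpha^2\xi^2N}$.*

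Put $\ell=\lceil C\log^3(1/\xi)\rceil$ and $L=\lceil\ell/\alpha\rceil$. A *route* is a running good ring together with a path in $W$, of length at most $\ell$, from the ring to a *target* node.

While at least $2\xi N$ nodes of $W$ are not yet targets, we can greedily build a batch of $\lceil\xi^2N\rceil$ disjoint routes with new targets. Indeed, $\xi$ is small, so a partial batch occupies at most $\varphi(\xi N/2)/4$ nodes. At least $\xi N/2$ running good rings and $\xi N/2$ possible targets remain untouched, and Eq. (5), applied inside $W$, supplies the next route. At most $\xi^{-2}$ batches thus make all but $2\xi N$ nodes of $W$ targets.

A route fails to stay quiet during $[0,L]$ with probability at most
$$(\ell+P)(L+1)D(q+\epsilon)\le\alpha,$$
provided the constant $c$ in (II) is small. Routes within a batch are independent. By Hoeffding's inequality, except with the probability stated in (E2), at most $2\alpha N$ routes are disturbed in total.

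By (D1) and (D2), the target of an undisturbed route fires at least $L/P-1-2\ell$ times. Each firing accounts for $P$ advancing steps, and at most two of these groups of steps extend beyond the interval. So the target fails to advance at most $P(2\ell+3)$ times.

Call a node *steady* at time $t$ if it lies in $W$ and advances at each of the next $P$ steps. Averaging over $t\in[0,L-P]$ gives a time at which the fraction of nodes that are not steady is at most
$$\eta+2\xi+2\alpha+6P^2\alpha.\tag{8}$$
A steady node fires during these $P$ steps. If its neighbors are steady too, the phase differences are constant, so the neighbor that infects it already leads it at time $t$. Hence a node whose $(K+P)$-neighborhood is steady is a $(K+P)$-clock. Choose $\eta$ and $\alpha$ small, and then $c$ small, which makes $\xi$ small. By (G1) and Eq. (8), all but $\gamma N$ nodes are such clocks. This proves (E2).

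For $C_1$ large, Eq. (6) provides $\xi N$ running good rings at time $P$. Being entrained is a property of the current configuration, so we may apply (E2) and (E1) alternately at stopping times. Each round lasts at least $K$ steps and ends with the disease present. For $C$ large, a round fails with probability at most $\exp(-2N\lambda^C)$. A union bound over $\lceil\exp(N\lambda^C)\rceil$ rounds proves (II).

Lastly we derive (III). The case without prevention and the polynomial bound follow from (I) and its proof. For the exponential bound, we check that the Barabási–Albert network is $\delta$-mixing for large $m$.

Given two sets of at least $\delta N$ nodes, pass to disjoint subsets of about half the size and compare their median arrival times. This gives subsets $X'$ and $Y'$, one from each set, of at least $\delta N/5$ non-initial nodes, with all of $X'$ older than all of $Y'$. Nodes of $X'$ have degree at least $m$, and the total degree is below $3mN$. So, until one succeeds, each attachment made by a node of $Y'$ lands in $X'$ with conditional probability at least $\delta/15$. The probability of no link is at most $\exp(-m\delta^2N/75)$. There are at most $4^N$ pairs of sets, so $m_*=\lceil110/\delta^2\rceil$ suffices. For $m\ge m_*$, result (II) then applies to *every* fixed $(q,\epsilon)\ne(0,0)$ near the origin.

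If the BL links also belong to the HL, mixing is unnecessary. Define $W$ and the good rings from the original layers. Equation (6) and (E2) hold as before, with changed constants. In (E1), block a node by putting warnings on all BL links into it, so that any exposure immunizes it. The trajectories of $v_0$ and $y$ are still determined in advance. The node $v_{P-1}$ is now warned by $v_0$ at time $s+1$, and is susceptible again at $s+b+2$. For $a\ge2$ this is at most $s+P-1$, so it still fires on schedule. This completes (III).

To summarize, the burn-out probability of the 2-layer model obeys the exact asymptotic law (2), and prevention strictly lowers it. A warning blocks the wave in one direction and expires in time to let it return from the other. With a sufficiently well-connected head layer, the resulting pacemakers are continually replaced. The point $(q_h,q_b)=(0,1)$ is then an isolated point of rapid eradication, surrounded by exponentially long survival.

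These results are asymptotic. The constants can be very small, and we make no quantitative claim at $N=10^4$. For the networks of Ref. [1], with $m=3$ and independently placed layers, we have proved Eq. (2), polynomial survival at $q_b=1$, and exponential survival for fixed $q_b<1$ near one with $q_h$ small enough. Exponential survival on those networks at $q_b=1$, and the lifetime under strong prevention, remain open.

---

[1] H.-H. Jo, H.-T. Moon, and S. K. Baek, *Immunization dynamics on a 2-layer network model*, arXiv preprint (2003).

[2] M. Kuperman and G. Abramson, Phys. Rev. Lett. **86**, 2909 (2001).

[3] S. Funk, E. Gilad, C. Watkins, and V. A. A. Jansen, Proc. Natl. Acad. Sci. USA **106**, 6872 (2009).

[4] C. Granell, S. Gómez, and A. Arenas, Phys. Rev. Lett. **111**, 128701 (2013); arXiv:1405.4480.

[5] C. B. Kolok, G. Ódor, D. Keliger, and M. Karsai, arXiv:2409.01384.

[6] A. Gutfraind, arXiv:1005.3470.

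[7] A. Roxin, H. Riecke, and S. A. Solla, Phys. Rev. Lett. **92**, 198101 (2004).

[8] E. Arceo-May and C. F. Moukarzel, arXiv:1808.01554.

[9] T. Friedrich, A. Göbel, N. Klodt, M. S. Krejca, and M. Pappik, arXiv:2205.02653.

[10] P. Lam and O. Nguyen, arXiv:2604.28150.

[11] Z. He, S. Dhara, and D. Mukherjee, arXiv:2604.24684.

[12] S. Chatterjee, D. Sivakoff, and M. Wascher, arXiv:2512.06175.

[13] N. Wiener and A. Rosenblueth, Arch. Inst. Cardiol. Méx. **16**, 205 (1946).

[14] J. Greenberg, C. Greene, and S. Hastings, SIAM J. Algebraic Discrete Methods **1**, 34 (1980).

[15] Y. Cai and R. Ghrist, arXiv:1210.5232; J. Gravner, H. Lyu, and D. Sivakoff, arXiv:1610.07320.

[16] R. Fisch, J. Gravner, and D. Griffeath, Ann. Appl. Probab. **3**, 935 (1993).

[17] S. Bhamidi, D. Nam, O. Nguyen, and A. Sly, Ann. Probab. **49**, 244 (2021).

[18] E. Upfal, Inf. Comput. **115**, 312 (1994).

[19] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

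[20] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[21] B. Bollobás, O. Riordan, J. Spencer, and G. Tusnády, Random Struct. Algorithms **18**, 279 (2001).

[22] Y. Alimohammadi, S. Işık, and A. Saberi, *Local limits of small world networks*, arXiv:2501.11226.
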